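\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[A short proof of the mirror extension theorem]{A short proof of the mirror extension theorem for rational vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
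We give a short proof of the mirror extension theorem for rational vertex operator algebras and of the braid-reversing equivalence behind it. Both are read off from multiplicity spaces.
\end{abstract}

\maketitle

\section{Introduction}

Xu \cite{X} discovered that a local extension of one member of a coset pair of conformal nets can be reflected into a local extension of the other. Dong, Jiao and Xu \cite{DJX} constructed examples of this reflection for vertex operator algebras and conjectured that it exists in general. The setting is a vertex operator algebra $U$, a subalgebra $V$ and its commutant $V^c$. All three are simple, self dual, regular and of CFT type, and $(V^c)^c=V$. Decompose
$$U=V\ot V^c\oplus\bigoplus_{i=1}^n M^i\ot N^i$$
into irreducible $V\ot V^c$-modules, and for nonnegative integers $m_i$ put
$$V^e=V\oplus\bigoplus_{i=1}^n m_iM^i,\qquad (V^c)^e=V^c\oplus\bigoplus_{i=1}^n m_i(N^i)'.$$
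The mirror extension theorem of Lin \cite{Lin} says that $(V^c)^e$ is an extension vertex operator algebra of $V^c$ whenever $V^e$ is one of $V$, and that it is simple if $V^e$ is. (The conjecture in \cite{DJX} also has a clause on rationality, which is not part of this theorem and is not considered here.) The theorem rests on a braid-reversing equivalence that sends $M^i$ to $(N^i)'$. We give a short proof of both statements.

We work with the multiplicity spaces $F(X)=\Hom_V(X,U)$, which are $V^c$-modules. The vertex operator of $U$ gives maps
$$\ph_{X,Y}:F(X)\bt F(Y)\to F(X\bt Y).$$
Let $X$ be irreducible and let $N$ be an irreducible submodule of $F(X)$. Since $U$ is simple, the ideal generated by $X\ot N$ contains the vacuum. Since $(V^c)^c=V$, the vacuum can be reached only through the evaluation $X\bt X'\to V$. The zigzag identity for $X$ then gives an explicit inverse of $\ph_{X,Y}$, and this inverse takes values in $N\bt F(Y)$. One formula thus shows both that $F(X)=N$ is irreducible and that $F$ respects tensor products. The reversal of the braiding is the skew-symmetry of $U$, and the mirror of $V^e$ is $\Hom_V((V^e)',U)$ with the convolution product.

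The argument of \cite{Lin} is modelled on the treatment of level-rank duality in \cite{OS}. It passes through the category of modules for the algebra object $U$, and uses the semisimplicity of that category, Frobenius--Perron dimensions, and centralizers in the Drinfeld center. Creutzig, Kanade and McRae \cite{CKM2} pointed out that the semisimplicity theorem of \cite{KO} used there requires $U$ to have nonzero categorical dimension. They closed this gap by a comparison of induced modules and went beyond the rational case. The equivalence also follows from the classification of \'etale algebras in a Deligne product \cite[Theorem 3.6]{DNO} once $U$ is known to be separable, and separability can now be deduced from the exactness of simple algebras \cite{CSZ}.

The closest precedent is the proof of McRae's more general mirror equivalence theorem \cite{M2}. He forms a lax monoidal functor from the invariants of induced modules, shows in a technical lemma that its structure map reaches the coevaluation, and deduces by rigidity, following \cite{M1}, that the structure maps are invertible. He then quotes \cite{CKM2} for the braid-reversing equivalence. The idea of inverting a lax monoidal structure in this way is his. Our contribution is to use the multiplicity functor, for which the counterpart of his lemma takes a few lines, to obtain irreducibility from the same computation, and to check the equivalence and the braiding directly. We need no module categories over algebra objects, no separability, no dimensions and no Drinfeld center, and we use no result of the papers discussed in these two paragraphs.

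Section 2 fixes conventions and states the standard results that we quote. Section 3 contains the proof.

\section{Preliminaries}

\subsection{Preliminaries on tensor categories}
Our reference is \cite[Chapters 1 and 2]{BK}. Let $\cc$ be a braided fusion category over $\C$, with tensor product $\bt$, unit $\one_\cc$ and braiding $c$. As coherence permits, we omit associativity and unit isomorphisms. The category $\cc^{\rev}$ is $\cc$ with the braiding $c_{Y,X}^{-1}$, and a \emph{braid-reversing equivalence} $\cc\to\cd$ is a braided monoidal equivalence $\cc\to\cd^{\rev}$.

Left and right duals in $\cc$ are isomorphic, and we write $X'$ for the dual of $X$. There are morphisms $\ev:X\bt X'\to\one_\cc$ and $\coev:\one_\cc\to X'\bt X$ satisfying the zigzag identity
\begin{equation}\label{zigzag}
(\ev\bt\id_X)(\id_X\bt\coev)=\id_X,
\end{equation}
and $\Hom(X\bt Y,Z)\cong\Hom(Y,X'\bt Z)$. In particular, for simple $X$ and $Y$, the unit occurs in $X\bt Y$ if and only if $Y\cong X'$, and then it occurs once. Duality $X\mapsto X'$, $f\mapsto f'$ is a contravariant monoidal equivalence that reverses the order of the factors, with
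\begin{equation}\label{dual}
(X\bt Y)'=Y'\bt X',\qquad (c_{X,Y})'=c_{X',Y'}.
\end{equation}

A \emph{commutative algebra} in $\cc$ is an object $B$ with an associative product $\mu:B\bt B\to B$ and an injective unit $\one_\cc\to B$, such that $\mu c_{B,B}=\mu$. This last condition is the same in $\cc$ and in $\cc^{\rev}$. An \emph{ideal} is a subobject $K$ with $\mu(B\bt K)\subset K$, or equivalently $\mu(K\bt B)\subset K$.

\subsection{Preliminaries on vertex operator algebras}
We use the terminology of \cite{FHL} and consider vertex operator algebras $V$ such that
\begin{enumerate}
\item $V$ is simple, self dual and of CFT type;
\item $V$ is regular, that is, rational and $C_2$-cofinite (see \cite{ABD}).
\end{enumerate}
Let $\cc_V$ be the category of $V$-modules.

\begin{theorem}[\cite{H}]\label{huang}
If $V$ satisfies \textup{(1)} and \textup{(2)}, then $\cc_V$ is a braided fusion category with unit $V$, and the dual of a module is its contragredient.
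\end{theorem}

The tensor product $W_1\bt W_2$ carries an intertwining operator $\Y=\Y_{W_1,W_2}$, whose coefficients span it. For every module $W_3$, the map $h\mapsto h\circ\Y$ identifies $\Hom(W_1\bt W_2,W_3)$ with the space $I\binom{W_3}{W_1\,W_2}$ of intertwining operators. The tensor product of morphisms, the unit isomorphisms $l,r$, the braiding $c$ and the associativity isomorphism $\mathcal A$ are characterized by
\begin{equation}\label{structure}
\begin{aligned}
(f\bt g)(\Y(w_1,x)w_2)&=\Y(f(w_1),x)g(w_2),\\
l(\Y(v,x)w)&=Y_W(v,x)w,\\
r(\Y(w,x)v)&=e^{xL(-1)}Y_W(v,-x)w,\\
c(\Y(w_1,x)w_2)&=e^{xL(-1)}\Y(w_2,e^{\pi i}x)w_1,\\
\mathcal A(\Y(w_1,s)\Y(w_2,t)w_3)&=\Y(\Y(w_1,s-t)w_2,t)w_3;
\end{aligned}
\end{equation}
see \cite[Section 3.3]{CKM1}. In the last line $s>t>s-t>0$, and both sides are absolutely convergent series after pairing with a vector of the contragredient module.

An \emph{extension vertex operator algebra} of $V$ is a vertex operator algebra containing $V$ as a subalgebra with the same conformal vector.

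\begin{theorem}[{\cite[Theorem 3.2 and Remark 3.3]{HKL}}]\label{hkl}
Let $V$ satisfy \textup{(1)} and \textup{(2)}, and let $B$ be a $V$-module with integral weights. Under the correspondence $Y_B=\mu\circ\Y_{B,B}$, making $B$ an extension vertex operator algebra of $V$ is the same as making it a commutative algebra in $\cc_V$.
\end{theorem}

The two structures have the same ideals. Indeed, for a $V$-submodule $K$ of $B$, the image $\mu(B\bt K)$ is spanned by the coefficients of $Y_B(b,x)k$ with $b\in B$ and $k\in K$.

\subsection{The module category of a tensor product}
Let $V^1$ and $V^2$ satisfy (1) and (2). Then so does $V^1\ot V^2$, and its irreducible modules are the products $M\ot N$ of irreducible modules, with $M$ and $N$ determined up to isomorphism \cite{FHL,DMZ,ABD}. The next lemma is well known (see \cite[Theorem 5.5]{CKM2}); we include a proof.

\begin{lemma}\label{product}
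For $X,Y\in\cc_{V^1}$ and $P,Q\in\cc_{V^2}$ we may identify
$$(X\ot P)\bt(Y\ot Q)=(X\bt Y)\ot(P\bt Q).$$
Tensor products of morphisms, unit and associativity isomorphisms, and braidings are then computed factor by factor.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.10]{ADL}, for irreducible $M$ and $N$, the tensor product of intertwining operators gives an isomorphism
$$I\binom{M}{X\ Y}\ot I\binom{N}{P\ Q}\cong I\binom{M\ot N}{X\ot P\ \ Y\ot Q}.$$
By Schur's lemma the left side is $\Hom((X\bt Y)\ot(P\bt Q),M\ot N)$. Hence $\Y_{X,Y}\ot\Y_{P,Q}$ has the universal property of the tensor product. On pure tensors, each side of each formula in \eqref{structure} is the product of the corresponding expressions for $V^1$ and $V^2$. This holds because $L(-1)$ is the sum of the commuting operators $L(-1)$ of the two factors, and because absolutely convergent series can be multiplied termwise. So the factorwise maps satisfy \eqref{structure}, which characterizes them.
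\end{proof}

\section{Mirror extensions of vertex operator algebras}

Let $V^1$ and $V^2$ satisfy (1) and (2), and let $U$ be an extension vertex operator algebra of $V^1\ot V^2$. We make the following assumption, which is symmetric in $V^1$ and $V^2$.
\begin{itemize}
\item[(H)] $U$ is simple, and $V^1\ot V^2$ is the only irreducible submodule of $U$ of the form $V^1\ot N$ or $M\ot V^2$.
\end{itemize}
Write $U=\bigoplus_{i\in I,\,j\in J}n_{ij}\,M^i\ot N^j$, where the $M^i$ and the $N^j$ represent the classes of irreducible $V^1$-modules and $V^2$-modules that occur in $U$. By Theorem \ref{hkl}, $U$ is a commutative algebra in $\cc_{V^1\ot V^2}$. We denote its product by $\mu$.

For $X\in\cc_{V^1}$ define the $V^2$-module
$$F(X)=\Hom_{V^1}(X,U)\cong\bigoplus_{i,j}n_{ij}\Hom_{V^1}(X,M^i)\ot N^j.$$
Thus $F:\cc_{V^1}\to\cc_{V^2}$ is a contravariant linear functor. Let $\eps_X:X\ot F(X)\to U$ be the map $a\ot\xi\mapsto\xi(a)$. For $P\in\cc_{V^2}$ there is a bijection
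\begin{equation}\label{universal}
\Hom(P,F(X))\cong\Hom(X\ot P,U),\qquad g\mapsto\eps_X(\id\ot g),
\end{equation}
and $\eps_X(\id\ot F(f))=\eps_Y(f\ot\id)$ for $f:X\to Y$.

By (H) we can identify $F(V^1)=V^2$, so that $\eps_{V^1}$ is the inclusion of $V^1\ot V^2$ in $U$. Also by (H), every map $X\ot V^2\to U$ has image in $V^1\ot V^2$. So \eqref{universal} with $P=V^2$ gives a bijection
\begin{equation}\label{vacuum}
\Hom(X,V^1)\cong\Hom(V^2,F(X)),\qquad f\mapsto F(f).
\end{equation}

By \eqref{universal} and Lemma \ref{product}, there is a unique map $\ph_{X,Y}:F(X)\bt F(Y)\to F(X\bt Y)$ such that
\begin{equation}\label{phi}
\eps_{X\bt Y}(\id\ot\ph_{X,Y})=\mu(\eps_X\bt\eps_Y).
\end{equation}

\begin{lemma}\label{lax}
For $X,Y,Z\in\cc_{V^1}$ and morphisms $f:X\to X_1$, $g:Y\to Y_1$,
\begin{enumerate}
\item[(a)] $\ph_{X,Y}(F(f)\bt F(g))=F(f\bt g)\,\ph_{X_1,Y_1}$;
\item[(b)] $\ph_{X\bt Y,Z}(\ph_{X,Y}\bt\id)=\ph_{X,Y\bt Z}(\id\bt\ph_{Y,Z})$;
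\item[(c)] $\ph_{V^1,X}=\ph_{X,V^1}=\id$;
\item[(d)] $F(c_{X,Y})\,\ph_{Y,X}\,c_{F(X),F(Y)}=\ph_{X,Y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the bijection \eqref{universal} to each side, and use \eqref{phi} and Lemma \ref{product}. Both sides of (a) become $\mu\big(\eps_{X_1}(f\ot\id)\bt\eps_{Y_1}(g\ot\id)\big)$. The sides of (b) become the composites of $\eps_X\bt\eps_Y\bt\eps_Z$ with $\mu(\mu\bt\id)$ and with $\mu(\id\bt\mu)$, which agree. Part (c) becomes the unit axiom for $U$. The left side of (d) becomes
$$\mu(\eps_Y\bt\eps_X)(c_{X,Y}\ot c_{F(X),F(Y)})=\mu\,c_{U,U}(\eps_X\bt\eps_Y)=\mu(\eps_X\bt\eps_Y).\qedhere$$
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $X$ be an irreducible $V^1$-module with $F(X)\neq0$. Then $F(X)$ is irreducible, $\ph_{X,Y}$ is an isomorphism for every $Y\in\cc_{V^1}$, and $F(X')\cong F(X)'$.
\end{lemma}

\begin{proof}
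Let $N$ be an irreducible submodule of $F(X)$. It is a direct summand, so we may regard $N\bt F(Y)$ as a submodule of $F(X)\bt F(Y)$. We first find a map
\begin{equation}\label{u}
u:V^2\to N\bt F(X')\quad\text{with}\quad\ph_{X,X'}\,u=F(\ev).
\end{equation}
By associativity, $\mu(\eps_X(X\ot N)\bt U)$ is an ideal of $U$. It is nonzero, so it equals $U$. Since $U$ is the sum of the images of the $\eps_Y$ with $Y$ irreducible, \eqref{phi} shows that $U$ is a quotient of
$$\bigoplus_{Y\text{ irreducible}}(X\bt Y)\ot\ph_{X,Y}(N\bt F(Y)).$$
One of these summands must therefore contain $V^1\ot V^2$. For this summand $Y\cong X'$, and so $V^2$ occurs in $\ph_{X,X'}(N\bt F(X'))$. By semisimplicity there is a map $u:V^2\to N\bt F(X')$ with $\ph_{X,X'}u\neq0$. By \eqref{vacuum}, the space $\Hom(V^2,F(X\bt X'))$ is spanned by $F(\ev)$. Rescaling $u$ gives \eqref{u}.

Now let $Y$ be arbitrary, and let $\psi_Y$ be the composite
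\begin{align*}
F(X\bt Y)&\xrightarrow{\ u\bt\id\ }N\bt F(X')\bt F(X\bt Y)\\
&\xrightarrow{\ \id\bt\ph\ }N\bt F(X'\bt X\bt Y)\xrightarrow{\ \id\bt F(\coev\bt\id_Y)\ }N\bt F(Y).
\end{align*}
By Lemma \ref{lax}(a)--(c), \eqref{u} and the zigzag identity \eqref{zigzag},
\begin{align*}
\ph_{X,Y}\psi_Y
&=F(\id_X\bt\coev\bt\id_Y)\,\ph_{X\bt X',X\bt Y}\,(\ph_{X,X'}u\bt\id)\\
&=F(\id_X\bt\coev\bt\id_Y)\,F(\ev\bt\id_X\bt\id_Y)=\id.
\end{align*}
For $Y=V^1$ this says that $\psi_{V^1}$ is the identity of $F(X)$. Its image lies in $N$, so $F(X)=N$ is irreducible.

For the other composite, Lemma \ref{lax}(a)--(c) gives
$$F(\coev\bt\id_Y)\,\ph_{X',X\bt Y}\,(\id\bt\ph_{X,Y})=\big(F(\coev)\,\ph_{X',X}\big)\bt\id_{F(Y)}.$$
Hence $\psi_Y\ph_{X,Y}=\psi_{V^1}\bt\id_{F(Y)}=\id$, and $\ph_{X,Y}$ is an isomorphism.

Finally, $u\neq0$ implies $F(X')\neq0$, so $F(X')$ is irreducible by what we have proved. Since $u$ embeds $V^2$ in $F(X)\bt F(X')$, we get $F(X')\cong F(X)'$.
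\end{proof}

Let $\cc^0_{V^1}$ and $\cc^0_{V^2}$ be the full subcategories of finite direct sums of the $M^i$ and of the $N^j$, respectively. An irreducible $V^1$-module $X$ lies in $\cc^0_{V^1}$ exactly when $F(X)\neq0$.

\begin{theorem}\label{decomposition}
\textup{(i)} There is a bijection $\tau:I\to J$ with $U\cong\bigoplus_{i\in I}M^i\ot N^{\tau(i)}$.

\textup{(ii)} The categories $\cc^0_{V^1}$ and $\cc^0_{V^2}$ are closed under duals and tensor products.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{key}, $F(M^i)=\bigoplus_jn_{ij}N^j$ is irreducible. So each row of the matrix $(n_{ij})$ has exactly one nonzero entry, and this entry is $1$. By symmetry the same holds for each column.

(ii) By symmetry it suffices to treat $\cc^0_{V^1}$. It is closed under duals by Lemma \ref{key}. Let $X,Y\in\cc^0_{V^1}$ be irreducible, and let $Z$ be an irreducible summand of $X\bt Y$. Then $Y$ is a summand of $X'\bt Z$. So $F(Y)\neq0$ is a summand of $F(X'\bt Z)\cong F(X')\bt F(Z)$, and therefore $F(Z)\neq0$.
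\end{proof}

\begin{theorem}\label{equivalence}
The functor $T(X)=F(X')$ is a braid-reversing equivalence $\cc^0_{V^1}\to\cc^0_{V^2}$, and $T(M^i)\cong(N^{\tau(i)})'$. In particular, the modules $M^i$ and $(N^{\tau(i)})'$ have the same fusion rules.
\end{theorem}

\begin{proof}
Lemma \ref{key} gives $T(M^i)\cong F(M^i)'\cong(N^{\tau(i)})'$. By Theorem \ref{decomposition}, $T$ is a linear functor between semisimple categories that is bijective on classes of simple objects. Hence it is an equivalence. We have $T(V^1)=V^2$, and we define
$$t_{X,Y}=\ph_{Y',X'}\,c_{T(X),T(Y)}:T(X)\bt T(Y)\to F(Y'\bt X')=T(X\bt Y).$$
These maps are natural and unital by Lemma \ref{lax}(a) and (c), and invertible by Lemma \ref{key} and additivity. They are associative by Lemma \ref{lax}(b) and the braid relation, because
\begin{align*}
t_{X\bt Y,Z}(t_{X,Y}\bt\id)&=\ph(\id\bt\ph)\,(c\bt\id)(\id\bt c)(c\bt\id),\\
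t_{X,Y\bt Z}(\id\bt t_{Y,Z})&=\ph(\ph\bt\id)\,(\id\bt c)(c\bt\id)(\id\bt c).
\end{align*}
Finally, $T(c_{X,Y})=F(c_{X',Y'})$ by \eqref{dual}, so Lemma \ref{lax}(d) gives
\begin{equation}\label{reverse}
T(c_{X,Y})\,t_{X,Y}=\ph_{X',Y'}=t_{Y,X}\,c_{T(Y),T(X)}^{-1}.
\end{equation}
This says that $T$ reverses the braiding.
\end{proof}

The main result now follows.

\begin{theorem}\label{mirror}
Let $B=\bigoplus_{i\in I}m_iM^i$ be an extension vertex operator algebra of $V^1$. Then $T(B)\cong\bigoplus_{i\in I}m_i(N^{\tau(i)})'$ is an extension vertex operator algebra of $V^2$. It is simple if and only if $B$ is simple.
\end{theorem}

\begin{proof}
By Theorem \ref{hkl}, $B$ is a commutative algebra in $\cc^0_{V^1}$. By Theorem \ref{equivalence}, $T(B)$ is a commutative algebra in $(\cc^0_{V^2})^{\rev}$, hence in $\cc_{V^2}$, and its ideals correspond bijectively to those of $B$. If $m_i\neq0$, then $M^i\subset B$ and $M^i\ot N^{\tau(i)}\subset U$ have integral weights. Hence so do $N^{\tau(i)}$ and its contragredient. Thus $T(B)$ has integral weights, and Theorem \ref{hkl} applies to it.
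\end{proof}

\begin{remark}
Let $\mu_B$ be the product of $B$. By \eqref{reverse}, the product of $T(B)=\Hom_{V^1}(B',U)$ is $T(\mu_B)t_{B,B}=F(\mu_B')\ph_{B',B'}$. This is the convolution of the coproduct $\mu_B'$ of $B'$ with the product of $U$.
\end{remark}

We return to the setting of the introduction. Let $(U,Y,\one,\omega)$ be a vertex operator algebra, and let $V$ be a subalgebra with conformal vector $\omega'\in U_2$ such that $L(1)\omega'=0$. Its commutant is $V^c=\ker\omega'_0$, with conformal vector $\omega-\omega'$ \cite{FZ}.

\begin{theorem}\label{main}
Suppose that $U$, $V$ and $V^c$ satisfy \textup{(1)} and \textup{(2)} and that $(V^c)^c=V$. Then
$$U=V\ot V^c\oplus\bigoplus_{i=1}^nM^i\ot N^i,$$
where $V,M^1,\dots,M^n$ are pairwise inequivalent irreducible $V$-modules and $V^c,N^1,\dots,N^n$ are pairwise inequivalent irreducible $V^c$-modules. If $V^e=V\oplus\bigoplus_im_iM^i$ is an extension vertex operator algebra of $V$, then $(V^c)^e=V^c\oplus\bigoplus_im_i(N^i)'$ has the structure of an extension vertex operator algebra of $V^c$, which is simple if $V^e$ is simple.
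\end{theorem}

\begin{proof}
The homomorphism $V\ot V^c\to U$, $a\ot b\mapsto a_{-1}b$, is injective because $V\ot V^c$ is simple. So $U$ is an extension vertex operator algebra of $V\ot V^c$. An irreducible submodule of $U$ of the form $V\ot N$ is generated by $\one\ot N$, which is killed by $\omega'_0$ and hence lies in $V^c$. Such a submodule therefore equals $V\ot V^c$. Since $(V^c)^c=V$, the same argument applies to submodules of the form $M\ot V^c$. Thus (H) holds for $V^1=V$ and $V^2=V^c$, and the assertions follow from Theorems \ref{decomposition} and \ref{mirror}.
\end{proof}

\begin{thebibliography}{CKM2}

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness, \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 3391--3402.

\bibitem[ADL]{ADL} T. Abe, C. Dong and H. Li, Fusion rules for the vertex operator algebras $M(1)^+$ and $V_L^+$, \emph{Comm. Math. Phys.} \textbf{253} (2005), 171--219.

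\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on Tensor Categories and Modular Functors}, University Lecture Series \textbf{21}, Amer. Math. Soc., 2001.

\bibitem[CKM1]{CKM1} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} \textbf{295} (2024); arXiv:1705.05017.

\bibitem[CKM2]{CKM2} T. Creutzig, S. Kanade and R. McRae, Gluing vertex algebras, \emph{Adv. Math.} \textbf{396} (2022), 108174.

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski and T. Zorman, Simple algebras and exact module categories, arXiv:2501.06629.

\bibitem[DJX]{DJX} C. Dong, X. Jiao and F. Xu, Mirror extensions of vertex operator algebras, \emph{Comm. Math. Phys.} \textbf{329} (2014), 263--294.

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} \textbf{56}, Part 2 (1994), 295--316.

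\bibitem[DNO]{DNO} A. Davydov, D. Nikshych and V. Ostrik, On the structure of the Witt group of braided fusion categories, \emph{Selecta Math. (N.S.)} \textbf{19} (2013), 237--269.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} \textbf{104} (1993).

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} \textbf{66} (1992), 123--168.

\bibitem[H]{H} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 871--911.

\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov, Jr. and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras, \emph{Comm. Math. Phys.} \textbf{337} (2015), 1143--1159.

\bibitem[KO]{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \emph{Adv. Math.} \textbf{171} (2002), 183--227.

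\bibitem[Lin]{Lin} X. Lin, Mirror extensions of rational vertex operator algebras, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017); arXiv:1411.6742.

\bibitem[M1]{M1} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, \emph{Math. Z.} \textbf{296} (2020), 409--452.

\bibitem[M2]{M2} R. McRae, A general mirror equivalence theorem for coset vertex operator algebras, arXiv:2107.06577.

\bibitem[OS]{OS} V. Ostrik and M. Sun, Level-rank duality via tensor categories, \emph{Comm. Math. Phys.} \textbf{326} (2014), 49--61.

\bibitem[X]{X} F. Xu, Mirror extensions of local nets, \emph{Comm. Math. Phys.} \textbf{270} (2007), 835--847.

\end{thebibliography}

\end{document}
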